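\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}

\begin{document}
\title{Form factors and time-dependent correlations\\ of free parafermions in the $\tau_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\tau_2$ model with open boundaries has a free-parafermion spectrum. We express all its order and disorder operators through the parafermion raising operators, and find their matrix elements between any two eigenstates in closed form, for every $N$ and generic inhomogeneous rapidities. For Baxter's $\mathbb{Z}_N$ clock chain on the half-line this gives the time-dependent pair correlation at any coupling as a finite sum of integrals, and its exact long-time decay at the critical point.
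\end{abstract}

\section{Introduction}

The free fermions of the Ising model \cite{Kaufman,LSM} give much more than its spectrum. Each spin is a product of fermions, so that Wick's theorem determines all matrix elements and all correlation functions. Fradkin and Kadanoff \cite{FK} built $\mathbb{Z}_N$ analogues of these fermions from order and disorder variables. In 1989 Baxter \cite{Bax1,Bax2} found a $\mathbb{Z}_N$ clock chain with the energies $-\sum_k\omega^{n_k}r_k$, where $\omega=\re^{2\pi\ri/N}$. It is a limit of the $\tau_2$ model, which lies between the six-vertex and chiral Potts models \cite{BS}.

Fendley \cite{Fen} explained this spectrum by constructing `free parafermions', operators that raise one $n_k$ by one. Baxter \cite{Bax14} extended them to the inhomogeneous $\tau_2$ model with open boundaries, and Au-Yang and Perk \cite{AP,AP2} proved conjectures on which this extension rested. They also showed that the matrix elements of the raising operators are those of the boundary spin $Z_1^{-1}$, see (AP95).\footnote{A prefix AP marks an equation number of \cite{AP}.} More recently, such spectra have been found in a wider class of models \cite{IKTY}, and the periodic clock chain has been studied in \cite{LLB,LB,FC}.

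The second half of the Ising solution has been missing. For $N\ge3$ a spin inside the chain is not a simple product of raising operators, and as far as we know no substitute for Wick's theorem has been given. Single-site and nearest-neighbour ground-state averages follow from the Hellmann--Feynman theorem \cite{LHBZ}. Separation of variables gives the eigenvectors \cite{Iorgov}, the matrix elements of a spin at the end of the open chain, and the form factors of the periodic chain for $N=2$ \cite{GIPST}. For the periodic chain with general $N$ it gives sums of determinants that contain unknown solutions of Baxter's equation \cite{GMN}. In the superintegrable chiral Potts chain, explicit spin matrix elements are known between the ground-state Onsager sectors \cite{IPSTG}.

In this paper we supply this second half for the open $\tau_2$ model. We first prove that, for every site $1\le j\le L$,
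\begin{align}
\Delta_j[f_{2j-2}]&=(-1)^{j-1}c_0c_1\cdots c_{2j-2}\;Z_j^{-1}\,\Delta_{j-1}[uf_{2j-2}],\label{inv1}\\
\Delta_j[uf_{2j-1}]&=\omega^{-j}d_0d_1\cdots d_{2j-1}\;X_1\cdots X_j\,\Delta_j[f_{2j-1}].\label{inv2}
\end{align}
Here $\Delta_i$ is an explicit operator that raises $i$ different modes at once. The notation is set up in section 2. We then show that $\Delta_i^N$ is a scalar, so that every power of $Z_j$ or of $X_1\cdots X_j$ is a product of exactly $N$ operators $\Delta$. Such a product can be evaluated, and this gives our main result, (\ref{main})--(\ref{cX}):
\begin{quote}
\emph{Every matrix element of an order or disorder operator between two eigenstates is the product of an elementary factor, one Hankel determinant, and a polynomial in the energies of the modes that change. The polynomial does not depend on the site, on the length of the chain, or on the couplings.}
\end{quote}
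These operators generate all operators of the chain, so every multi-point correlation function, at any times, becomes an explicit finite sum. In section 5 we work out the pair correlation and take the limit $L\to\infty$ for the clock chain.

Several ingredients have a history. For commuting variables, (\ref{inv1}) and (\ref{inv2}) go back to the formulae of Stieltjes \cite{Stieltjes} for the coefficients of a continued fraction. Local operators of the quantum Toda chain were expressed in separated variables by Babelon, Sklyanin and Kozlowski \cite{Toda}. For generic $\omega$, the $\Delta_i$ are essentially the generalized Macdonald operators of Di Francesco and Kedem \cite{DFK}, who found their commutation relations, their form as quantum Hankel determinants, and their shuffle products. The polynomials that we meet are such shuffle products, and they resemble the sums in the form factors of the $\mathbb{Z}_N$ and affine Toda field theories \cite{QFT}. We prove all properties of the $\Delta_i$ that we use.

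\section{Transfer matrix and raising operators}

\subsection{Transfer matrix}

Let $N\ge2$, and let $Z_j,X_j$ be the $N\times N$ clock and shift matrices at site $j$, with $Z_jX_j=\omega X_jZ_j$. We take the $\mathcal L$-matrices (AP6), normalized by $b_i=1$, and write $z=\omega t$. With $\Theta(h)=\mathrm{diag}(1,h)$ they factorize as
\begin{equation}
\mathcal{L}_j=\Theta(Z_j^{-1})F_{2j-2}\Theta(X_j)F_{2j-1}\Theta(Z_j),\qquad
F_i=\begin{bmatrix}1&-z\beta_i\\ \gamma_i&\omega a_i\end{bmatrix},
\end{equation}
where $(\beta_i,\gamma_i)=(-d_i,c_i)$ for even $i$ and $(c_i,-d_i)$ for odd $i$. Rows and columns are labelled 0 and 1. Put $h_0=Z_1^{-1}$, $h_{2j-1}=X_j$ and $h_{2j}=Z_jZ_{j+1}^{-1}$, so that $h_{i+1}h_i=\omega h_ih_{i+1}$. The first column of $\mathcal L_1\cdots\mathcal L_L$ is
\begin{equation}
\begin{bmatrix}A(z)\\C(z)\end{bmatrix}
=\Theta(h_0)F_0\,\Theta(h_1)F_1\cdots\Theta(h_{2L-1})F_{2L-1}\begin{bmatrix}1\\0\end{bmatrix}.
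\label{AC}
\end{equation}
The transfer matrix is $\tau_2(t)=A(z)=1+z\cH+\mathrm{O}(z^2)$. When all $a_i=0$, $\cH$ is the clock Hamiltonian
\begin{equation}
\cH=-\sum_{j=1}^Ld_{2j-2}d_{2j-1}X_j-\sum_{j=1}^{L-1}c_{2j-1}c_{2j}Z_jZ_{j+1}^{-1}.
\label{clock}
\end{equation}

Only the $(0,1)$ entry of $F_i$ carries $z$, and in a matrix product two such entries cannot be adjacent. All our degree bounds follow from this remark. In particular $\deg A\le L$ and $\deg C\le L-1$. We assume $c_id_i\ne0$ and define $t_i=a_i/(c_id_i)$. Then $\det F_i=z\beta_i\gamma_i(1-\omega t_i/z)$, and we set
\begin{equation}
f_i(u)=\prod_{l=0}^i\frac1{1-\omega t_lu},\qquad
\bar f_i(u^N)=\prod_{s=0}^{N-1}f_i(\omega^su)=\prod_{l=0}^i\frac1{1-t_l^Nu^N}.
\end{equation}

\subsection{Raising operators}

We need two known facts. First, the Yang--Baxter equation gives $[A(x),A(y)]=[C(x),C(y)]=0$ and (AP30),
\begin{equation}
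(y-x)A(y)C(x)+(\omega-1)yC(y)A(x)=(\omega y-x)C(x)A(y).
\label{YB}
\end{equation}
Second, for each entry $O(z)$ of $\mathcal L_1\cdots\mathcal L_L$ the average $\bar O=\prod_{s=0}^{N-1}O(\omega^sz)$ is a scalar, and the matrix of these averages is the product of the matrices of averages of the $\mathcal L_j$ \cite{Tarasov}. With $\epsilon=(-1)^{N-1}$ we have $(Z_j^{-1}X_j)^N=(X_jZ_j)^N=\epsilon$, and hence
\begin{equation}
\begin{bmatrix}\bar A\\ \bar C\end{bmatrix}=\bar F_0\bar F_1\cdots\bar F_{2L-1}\begin{bmatrix}1\\0\end{bmatrix},\qquad
\bar F_i=\begin{bmatrix}1&-z^N\beta_i^N\\ \gamma_i^N&\epsilon a_i^N\end{bmatrix}.
\label{avg}
\end{equation}
This scalar $2\times2$ problem defines the numbers $U_k$ and $w_k$ through
\begin{equation}
\bar A=\prod_{k=1}^L(1-z^NU_k),\qquad \frac{\bar C}{\bar A}=\sum_{k=1}^L\frac{w_k}{1-z^NU_k}.
\label{Uw}
\end{equation}
The $U_k$ are nonzero, since their product is $\prod_id_i^N$. We assume that they are distinct and that $t_i^NU_k\ne1$ for all $i,k$. Then every $\det\bar F_i$ is nonzero at the zeros of $\bar A$, so that $w_k\ne0$.

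Let $|u\rangle$ be a joint eigenvector of the $A(z)$. By (\ref{Uw}) its eigenvalue is $\prod_k(1-zu_k)$, with $u_k^N=U_k$. Putting $x=1/u_k$ in (\ref{YB}), we see that
\begin{equation}
S_k|u\rangle\equiv u_k^{L-1}C(1/u_k)|u\rangle
\end{equation}
is an eigenvector with $u_k$ replaced by $\omega u_k$. It is nonzero, because $N$ such steps multiply $|u\rangle$ by
\begin{equation}
S_k^N=w_k\prod_{l\ne k}\epsilon(U_k-U_l).
\label{SN}
\end{equation}
Thus all $N^L$ choices of the roots $u_k$ occur, each once, and the $|u\rangle$ form a basis. We use $u_k$ also for the diagonal operator, so that $\cH=-\sum_ku_k$ and $u_lS_k=\omega^{\delta_{kl}}S_ku_l$. The $S_k$ commute because the $C(x)$ do. Partial fractions give
\begin{equation}
C(z)A(z)^{-1}=\sum_{k=1}^LE_k\,(1-zu_k)^{-1},\qquad E_k=S_k\prod_{l\ne k}(u_k-u_l)^{-1}.
\label{Weyl}
\end{equation}
For a set $I$ of modes let $S_I=\prod_{k\in I}S_k$. The operators in (\ref{inv1}) and (\ref{inv2}) are
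\begin{equation}
\Delta_i[f]=\sum_{|I|=i}S_I\prod_{k\in I}f(u_k)\prod_{k\in I,\;l\notin I}\frac1{u_k-u_l},\qquad\Delta_0=1,
\label{Delta}
\end{equation}
where $uf$ stands for the function $u\mapsto uf(u)$.

\subsection{Explicit form of the matrix elements}

Fix $|u\rangle$. Every eigenvector is a multiple of $S^\nu|u\rangle=\prod_kS_k^{\nu_k}|u\rangle$ for a unique $\nu\in\{0,\dots,N-1\}^L$. To $\nu$ we attach the $|\nu|=\sum_k\nu_k$ numbers $x_a$ that make up the `strings' $u_k,\omega u_k,\dots,\omega^{\nu_k-1}u_k$, and the polynomial
\begin{equation}
W(y)=\prod_a(y-x_a)(y-\omega x_a).
\end{equation}

The \emph{elementary factor} is, with $[n]!=\prod_{d=1}^n(1-\omega^d)/(1-\omega)$,
\begin{gather}
\Phi_\nu=\prod_k\frac1{[\nu_k]!}\prod_{k<l}R_{kl}(\nu_k,\nu_l),\\
R_{kl}(m,n)=\frac{\omega^{-mn}(\omega^mu_k-\omega^nu_l)}
{(u_k-u_l)\prod_{d=1}^{m}(\omega^du_k-u_l)\prod_{d=1}^{n}(\omega^du_l-u_k)}.
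\label{R}
\end{gather}
The \emph{Hankel determinant} belonging to $f=f_i$ is
\begin{equation}
D_m[g]=\det_{0\le a,b<m}\Big(\sum_{k=1}^Lw_k\,\bar f(U_k)\,U_k^{a+b}g(u_k)\Big),\qquad D_0=1.
\end{equation}
The \emph{polynomial} depends on nonnegative integers $(n_s,e_s)$, $0\le s<N$. We give each variable $x_a$ a colour $s(a)$, using colour $s$ exactly $n_s$ times, and sum over all such colourings:
\begin{equation}
P(x)=\sum\;\prod_ax_a^{e_{s(a)}}\prod_{\substack{a\ne b\\ s(a)=s(b)}}(x_a-\omega x_b)\prod_{s(a)<s(b)}\frac{x_a-\omega x_b}{x_a-x_b}.
\label{P}
\end{equation}
This is symmetric and has at most simple poles at $x_a=x_b$, so it is a polynomial. We need two cases:
\[
\begin{array}{c|cc}
(n_s,e_s)&0\le s<N-r&N-r\le s<N\\ \hline
P_{p,r}&(p,1)&(p+1,0)\\
P^*_{p,r}&(p,0)&(p,1)
\end{array}
\]

We shall prove that for $1\le j\le L$, $1\le r\le N-1$ and every eigenvector $|u\rangle$,
\begin{equation}
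Z_j^{-r}|u\rangle=\sum_\nu\Phi_\nu\,\cZ_j^{(r)}(x)\,S^\nu|u\rangle,\qquad
(X_1\cdots X_j)^r|u\rangle=\sum_\nu\Phi_\nu\,\cX_j^{(r)}(x)\,S^\nu|u\rangle.
\label{main}
\end{equation}
Here $\cZ_j^{(r)}$ vanishes unless $|\nu|=Np+r$ with $0\le p\le j-1$. In that case, with $f=f_{2j-2}$,
\begin{equation}
\cZ_j^{(r)}(x)=\frac{(-1)^{p(p-1)/2+p(N-1-r)}}{(c_0\cdots c_{2j-2})^r}\,P_{p,r}(x)\,
\frac{D_{j-1-p}[u^{N-r}W]}{D_{j-1}[u^N]}\prod_af(x_a).
\label{cZ}
\end{equation}
Likewise $\cX_j^{(r)}$ vanishes unless $|\nu|=Np$ with $0\le p\le j$. In that case, with $f=f_{2j-1}$,
\begin{equation}
\cX_j^{(r)}(x)=\frac{(-1)^{p(p-1)/2}\,\omega^{pr(r+1)/2}}{(d_0\cdots d_{2j-1})^r}\,P^*_{p,r}(x)\,
\frac{D_{j-p}[u^{r}W]}{D_{j}[1]}\prod_af(x_a).
\label{cX}
\end{equation}

Besides the assumptions already made, we only need the two determinants in the denominators to be nonzero. For the chain (\ref{clock}) with positive $c_i,d_i$, the ratio $\bar C/\bar A$ is a Stieltjes continued fraction with positive coefficients. Then the $U_k$ are distinct and positive and $w_k>0$, so all the assumptions hold. Being algebraic inequalities, they also hold for generic complex $a_i,c_i,d_i$.

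\section{Proof of (\ref{inv1}) and (\ref{inv2})}

The idea is that each spin solves a linear system whose coefficients are the operator moments
\begin{equation}
M_a=\sum_{k=1}^LE_k\,f(u_k)\,u_k^a.
\end{equation}
These do not commute, so we first need a version of Cramer's rule.

\subsection{Cofactors}

Define operators $V_a$ by
\begin{equation}
\sum_{a=0}^{j-1}V_ay^a=\sum_{|I|=j-1}S_I\prod_{l\in I}f(u_l)\,u_l\,(y-\omega u_l)\prod_{l\in I,\;n\notin I}\frac1{u_l-u_n},
\label{V}
\end{equation}
so that $V_{j-1}=\Delta_{j-1}[uf]$. We claim that
\begin{equation}
\sum_{a=0}^{j-1}M_{a+b}V_a=
\begin{cases}\Delta_j[f],&b=0,\\ 0,&0<b<j,\\ (-1)^{j-1}\Delta_j[uf],&b=j.\end{cases}
\label{Cramer}
\end{equation}

Term $k$ of the moments replaces $y$ in (\ref{V}) by $u_k$, standing to the left of $S_I$. If $k\in I$, this becomes $\omega u_k$ on passing $S_I$, and the term vanishes. If $k\notin I$, the factors $u_k-\omega u_l$ cancel the denominators of $E_k$ with $l\in I$. What remains is term $J=I\cup\{k\}$ of $\Delta_j[f]$, multiplied by
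\[
u_k^b\prod_{l\in J,\;l\ne k}\frac{u_l}{u_l-u_k}.
\]
The sum of this over $k\in J$ is the value at $y=0$ of the Lagrange interpolant of $y^b$ at the $j$ nodes $u_k$. It equals $\delta_{b,0}$ for $b<j$, and $(-1)^{j-1}\prod_{l\in J}u_l$ for $b=j$. This proves (\ref{Cramer}).

\subsection{Linear equations for the spins}

We undo the first $i+1$ steps of (\ref{AC}) with
\begin{equation}
Q(z)=\tilde F_i\,\Theta(h_i^{-1})\cdots\tilde F_0\,\Theta(h_0^{-1}),\qquad
\tilde F_l=\begin{bmatrix}\omega a_l&z\beta_l\\-\gamma_l&1\end{bmatrix}.
\end{equation}
As $\tilde F_lF_l=\det F_l$, we have
\begin{equation}
Q(z)\begin{bmatrix}A\\C\end{bmatrix}=\Pi(z)\begin{bmatrix}A'\\C'\end{bmatrix},\qquad
\Pi(z)=\frac{Bz^{i+1}}{f_i(1/z)},\qquad B=\prod_{l=0}^i\beta_l\gamma_l,
\label{peel}
\end{equation}
where $A',C'$ are given by (\ref{AC}) without its first $2i+2$ factors.

We multiply one row of (\ref{peel}) on the right by $z^aA(z)^{-1}/\Pi(z)$, and add the residues at the poles of $A(z)^{-1}$. By assumption these are not zeros of $\Pi$. Hence the first column of $Q$ does not contribute. By (\ref{Weyl}), a term $Y_bz^{j-b}$ in the second column contributes
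\begin{equation}
-B^{-1}\,Y_b\,M_{i-j+b-a},\qquad\text{with }f=f_i.
\label{res}
\end{equation}
The right-hand side can be evaluated from the residues at $0$ and $\infty$, since $A(z)^{-1}=\mathrm{O}(z^{-L})$.

Take first $i=2j-2$ and the upper row. The entry $Q_{01}$ vanishes at $z=0$ and has degree $j$, so $Q_{01}=\sum_{b=0}^{j-1}Y_bz^{j-b}$. Its top term comes only from the path of indices $0,1,0,1,\dots$. As $h_0h_2\cdots h_{2j-2}=Z_j^{-1}$, this gives
\[
Y_0=(-1)^{j-1}\beta_0\gamma_1\beta_2\cdots\gamma_{2j-3}\beta_{2j-2}\,Z_j.
\]
Also $\deg A'\le L-j$ and $A'(0)=1$. For $-1\le a\le j-2$, the function $z^aA'A^{-1}$ is $\mathrm{O}(z^{-2})$ at infinity and has residue $\delta_{a,-1}$ at zero. With $n=j-2-a$ we obtain
\begin{equation}
\sum_{b=0}^{j-1}Y_bM_{n+b}=B\,\delta_{n,j-1},\qquad 0\le n\le j-1.
\end{equation}
We multiply on the right by $V_n$, sum over $n$ and use (\ref{Cramer}). The result is $Y_0\Delta_j[f]=B\Delta_{j-1}[uf]$. Since $\gamma_0\beta_1\gamma_2\cdots\gamma_{2j-2}=c_0c_1\cdots c_{2j-2}$, this is (\ref{inv1}).

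Next take $i=2j-1$ and the lower row. Now $Q_{11}=\sum_{b=0}^jY_bz^{j-b}$, with
\[
Y_0=(-1)^jd_0\cdots d_{2j-1}Z_j,\qquad Y_j=(h_0h_1\cdots h_{2j-1})^{-1}.
\]
Moreover $\deg C'\le L-j-1$, with $C'=0$ if $j=L$. For $0\le a\le j-1$ the right-hand side therefore contributes nothing, and $\sum_{b=0}^jY_bM_{n+b}=0$ for $0\le n\le j-1$. Then (\ref{Cramer}) gives
\[
Y_0\Delta_j[f]+(-1)^{j-1}Y_j\Delta_j[uf]=0.
\]
As $h_0h_1\cdots h_{2j-1}Z_j=\omega^{-j}X_1\cdots X_j$, this is (\ref{inv2}).

\section{Proof of (\ref{main})}

\subsection{Commutation relations and $N$th powers}

In this subsection we treat the $u_k$ as independent variables and the $S_k$ as formal shift operators. An identity proved for $f=1$ then holds for any $f$, because the $S_kf(u_k)$ obey the same commutation relations as the $S_k$. Its denominators divide powers of the $U_k-U_l$, so it also holds for the operators of section 2.

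In appendix A we show that, for $i\ge i'$ and any polynomial $g$ of degree at most one,
\begin{equation}
\Delta_i[f]\,\Delta_{i'}[fg]=\omega^{i'(i-i')}\,\Delta_{i'}[f\tilde g]\,\Delta_i[f],\qquad\tilde g(u)=g(u/\omega).
\label{exch}
\end{equation}
The choice $g=u$ gives
\begin{equation}
\Delta_j[f]\Delta_{j-1}[uf]=\Delta_{j-1}[uf]\Delta_j[f],\qquad
\Delta_j[f]\Delta_j[uf]=\omega^{-j}\Delta_j[uf]\Delta_j[f].
\label{comm}
\end{equation}

Now let $\Delta=\Delta_i[1]$, and let $\dot\Delta$ be the coefficient of $s$ in $\Delta_i[1+su]$. From (\ref{Delta}) we have $[\sum_ku_k,\Delta]=(\omega-1)\dot\Delta$, and from (\ref{exch}) we have $\Delta\dot\Delta=\omega^{-1}\dot\Delta\Delta$. Therefore
\begin{equation}
\Big[\sum_ku_k,\Delta^N\Big]=(\omega-1)\sum_{s=0}^{N-1}\omega^{-s}\,\dot\Delta\,\Delta^{N-1}=0.
\label{Frob}
\end{equation}
The commutator multiplies the coefficient of $\prod_kS_k^{\nu_k}$ by $\sum_k(\omega^{\nu_k}-1)u_k$. Consequently $\Delta_i[f]^N$ contains only terms in which each $\nu_k$ is $0$ or $N$. It is thus diagonal in the basis $|u\rangle$.

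\subsection{Products of $N$ operators}

Consider
\begin{equation}
O=\Delta_{i_{N-1}}[u^{e_{N-1}}f]\cdots\Delta_{i_1}[u^{e_1}f]\,\Delta_{i_0}[u^{e_0}f],\qquad e=\sum_se_s,
\end{equation}
and replace each $S_k^N$ by the scalar (\ref{SN}). We claim that the coefficient of $S^\nu$ vanishes unless $|\nu|=\sum_s(i_s-m)$ for an integer $m$ with $0\le m\le\min_si_s$. In that case it equals
\begin{equation}
(-1)^{m(m-1)/2+m|\nu|}\;\omega^{m\sum_ss(i_s+e_s-m)}\;\Phi_\nu\,P(x)\,D_m[u^eW]\prod_af(x_a),
\label{prod}
\end{equation}
where $P$ is (\ref{P}) with $n_s=i_s-m$.

A term of $O$ is specified by the sets $\Sigma_k\subset\{0,\dots,N-1\}$ of steps at which each mode $k$ is raised. Let $K=\{k:\nu_k>0\}$. The term contributes to $S^\nu$ if $|\Sigma_k|=\nu_k$ for $k\in K$, while every other mode is raised either never or at all $N$ steps. Let $J$ be the set of modes raised at all steps, and $m=|J|$. Then exactly $i_s-m$ modes of $K$ are raised at step $s$, which gives the selection rule.

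Just before step $s$, mode $k$ has the value $v_k=\omega^{q_k}u_k$, where $q_k$ counts the elements of $\Sigma_k$ below $s$. At this step a pair of modes gives the factor $(v_k-v_l)^{-1}$ if $k$ is raised and $l$ is not, and gives $1$ if both or neither are raised. We collect these factors pair by pair.

\emph{Pairs inside $K$.} Evaluate (\ref{P}) on the strings, whose elements are all distinct. If $x_a=\omega x_b$, a colouring gives zero unless $s(a)>s(b)$. So the colour must increase along each string, and the surviving colourings are precisely the choices of the sets $\Sigma_k$, $k\in K$. The powers $x_a^{e_{s(a)}}$ are the same as in $O$. The pairs within string $k$ give the factor $[\nu_k]!$ in (\ref{P}).

For two different strings, we assign each factor of (\ref{P}) to the larger of its two colours. If $l$ is raised at step $s$, the earlier elements of string $k$ give the telescoping product
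\[
\prod_{d=0}^{q_k-1}\frac{\omega^du_k-\omega v_l}{\omega^du_k-v_l}=\omega^{q_k}\,\frac{u_k-\omega v_l}{v_k-\omega v_l}.
\]
If both modes are raised, there is also the same product with $k$ and $l$ exchanged, and the factor $(v_k-\omega v_l)(v_l-\omega v_k)$. The ratio of the factor in $O$ to the factor in $P$ at step $s$ is therefore
\[
\frac{\omega^{-q_k}(v_k-\omega v_l)}{(v_k-v_l)(\omega v_l-u_k)}=\frac{R_{kl}(q_k,q_l+1)}{R_{kl}(q_k,q_l)}
\]
if only $l$ is raised, and
\[
\frac{\omega^{-q_k-q_l}}{(\omega v_l-u_k)(\omega v_k-u_l)}=\frac{R_{kl}(q_k+1,q_l+1)}{R_{kl}(q_k,q_l)}
\]
if both are raised. The product over all steps is $R_{kl}(\nu_k,\nu_l)$, whatever the colouring.

\emph{Pairs with $k\in K$ and $l$ never raised.} These give $\prod_{d=0}^{\nu_k-1}(\omega^du_k-u_l)^{-1}=R_{kl}(\nu_k,0)$. For each mode $n\in J$, $\Phi_\nu$ contains the corresponding product $\prod_a(x_a-u_n)^{-1}$, which does not occur in $O$. We compensate for it by a factor $(-1)^{|\nu|}\prod_a(u_n-x_a)$.

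\emph{Pairs with $k\in J$ and $l\notin J$.} As $s$ runs over the complement of $\Sigma_l$, the number $s-q_l$ runs over $0,\dots,N-\nu_l-1$. The sum of $q_l$ over these steps is $\sum_{s\in\Sigma_l}(N-1-s)-\nu_l(\nu_l-1)/2$. Using $\prod_{d=0}^{N-1}(\omega^du_k-u_l)=\epsilon(U_k-U_l)$, we find
\begin{equation}
\prod_{s\notin\Sigma_l}\frac1{\omega^su_k-\omega^{q_l}u_l}
=\omega^{\sum_{s\in\Sigma_l}s}\;\frac{\prod_{d=1}^{\nu_l}(u_k-\omega^du_l)}{\epsilon(U_k-U_l)}.
\end{equation}
Only the phase depends on the colouring. The product of the phases over $l$ is $\omega^{\sum_ss(i_s-m)}$, which does not. For this reason the sum over colourings and the sum over $J$ decouple.

The sum over colourings now gives $\Phi_\nu P(x)\prod_af(x_a)$. Each $k\in J$ carries the remaining factor
\[
(-1)^{|\nu|}\,\omega^{\sum_ss(i_s+e_s-m)}\,\bar f(U_k)\,u_k^e\,W(u_k)\;S_k^N\prod_{l\notin J}\frac1{\epsilon(U_k-U_l)}.
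\]
By (\ref{SN}), the last two factors multiply over $k\in J$ to
\[
(-1)^{m(m-1)/2}\prod_{k\in J}w_k\prod_{k,l\in J,\;k<l}(U_k-U_l)^2.
\]
Since $W(u_k)=0$ for $k\in K$, we may sum over all sets $J$ of size $m$. The Cauchy--Binet formula turns this sum into $D_m[u^eW]$, and (\ref{prod}) is proved.

\subsection{Proof of (\ref{cZ}) and (\ref{cX})}

Let $f=f_{2j-2}$, $\Delta=\Delta_j[f]$ and $\Delta'=\Delta_{j-1}[uf]$. Applying (\ref{inv1}) and the first relation in (\ref{comm}) $r$ times, we have
\begin{equation}
\Delta^r\Delta'^{\,N-r}=(-1)^{(j-1)r}(c_0\cdots c_{2j-2})^r\,Z_j^{-r}\,\Delta'^{\,N}.
\end{equation}
We know that $\Delta'^{\,N}$ is diagonal. Formula (\ref{prod}) with $\nu=0$ shows that it is the scalar
\[
\Delta'^{\,N}=(-1)^{(j-1)(j-2)/2}\,\epsilon^{j-1}D_{j-1}[u^N].
\]
On the left-hand side $i_s+e_s=j$ for all $s$, and $e=N-r$. We put $m=j-1-p$, so that $|\nu|=Np+r$. The sign and phase in (\ref{prod}) then combine to $(-1)^{m(m-1)/2+m(p+r+N-1)}$. Dividing, we obtain (\ref{cZ}).

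Now let $f=f_{2j-1}$, $\Delta=\Delta_j[f]$ and $\Delta'=\Delta_j[uf]$. From (\ref{inv2}) and the second relation in (\ref{comm}),
\begin{equation}
\Delta'^{\,r}\Delta^{N-r}=\omega^{-jr(r+1)/2}(d_0\cdots d_{2j-1})^r\,(X_1\cdots X_j)^r\,\Delta^N,
\end{equation}
with $\Delta^N=(-1)^{j(j-1)/2}D_j[1]$. Here $m=j-p$ and $|\nu|=Np$. The sign and phase in (\ref{prod}) are $(-1)^{m(m-1)/2+mp}\omega^{-mr(r+1)/2}$, and (\ref{cX}) follows. This completes the proof of (\ref{main}).

\section{Explicit form of the pair correlation}

\subsection{Finite chain}

Let $\langle u|$ denote the basis dual to $|u\rangle$. Let $\varphi$ be any function of the operators $u_k$, such as a product of transfer matrices or $\re^{-\tau\cH}$. We apply (\ref{main}) to $Z_j^{-r}$ and then to $Z_{j'}^r=Z_{j'}^{-(N-r)}$.

To return to $|u\rangle$, the second operator must raise each mode $k\in K$ another $N-\nu_k$ times. Its strings $\tilde x$ thus consist of the $\omega^du_k$ with $\nu_k\le d\le N-1$. Their polynomial $W$ vanishes at both $u_k$ and $\omega^{\nu_k}u_k$ for $k\in K$. Hence the second Hankel determinant may also be computed in the state $|u\rangle$.

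For $k\in K$ and $l\notin K$, the two factors $R_{kl}$ multiply to $1/\epsilon(U_k-U_l)$, which cancels against (\ref{SN}). For $k,l\in K$ we use
\[
\prod_{d=\nu_l+1}^N(\omega^du_l-\omega^{\nu_k}u_k)=\epsilon(U_l-U_k)\Big/\prod_{d=1}^{\nu_l}(\omega^du_l-\omega^{\nu_k}u_k),
\]
and the differences $U_k-U_l$ cancel again. We are left with
\begin{gather}
\langle u|Z_{j'}^r\,\varphi\,Z_j^{-r}|u\rangle=\sum_\nu\varphi(\omega^\nu u)\;\Xi\;\cZ_j^{(r)}(x)\,\cZ_{j'}^{(N-r)}(\tilde x)\prod_{k\in K}\frac{w_k}{[\nu_k]!\,[N-\nu_k]!},\label{pair}\\
\Xi=\prod_{k,l\in K,\;k\ne l}\;\prod_{d=1}^{\nu_l}\frac{\omega^{d-\nu_k}u_l-u_k}{\omega^du_l-u_k}.\label{Xi}
\end{gather}
If $|\nu|=Np+r$ and $\tilde x$ has $Np'+N-r$ elements, then $|K|=p+p'+1$. So at most $j+j'-1$ modes change, however long the chain is.

\subsection{Semi-infinite clock chain}

Now put $a_i=0$, $d_i=c_{2j}=1$ and $c_{2j-1}=\lambda>0$, so that $f=1$ and
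\begin{equation}
\cH=-\sum_{j=1}^LX_j-\lambda\sum_{j=1}^{L-1}Z_jZ_{j+1}^{-1}.
\end{equation}
The ground state $|0\rangle$, of energy $\mathcal E_0$, has $u_k=U_k^{1/N}>0$. Let $\kappa=\lambda^{N/2}$ and $\xi=z^N$. By (\ref{avg}), $\bar C/\bar A$ is the continued fraction $1/(1-\xi/(1-\kappa^2\xi/(1-\cdots)))$, with $2L-1$ coefficients $1,\kappa^2,1,\dots,1$. Equivalently, $\sum_kw_k\delta_{U_k}$ is the spectral measure, at the first basis vector, of the positive $L\times L$ Jacobi matrix with diagonal $1,1+\kappa^2,\dots,1+\kappa^2$ and off-diagonal entries $\kappa$.

This matrix differs from a Toeplitz matrix by a negative term of rank one. So all the $U_k$, except possibly the lowest, lie in the band $(1-\kappa)^2\le U\le(1+\kappa)^2$. As $L\to\infty$ the moments stabilize. Their limiting generating function $1+\xi\psi$ satisfies $\psi=(1+\xi\psi)(1+\kappa^2\xi\psi)$. Therefore the measure converges weakly to
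\begin{equation}
\rd w=\frac{2\sin^2\theta\,\rd\theta}{\pi U}+\max(0,1-\kappa^{-2})\,\delta_{U=0},\qquad U=u^N=1+\kappa^2-2\kappa\cos\theta,
\label{dw}
\end{equation}
with $0\le\theta\le\pi$. We use this measure in $D_m$ from now on. Passing to the orthogonal polynomials $\sin a\theta/\sin\theta$, we have
\begin{equation}
D_m[u^Ng]=\kappa^{m(m-1)}T_m[g],\qquad
T_m[g]=\det_{1\le a,b\le m}\Big(\frac2\pi\int_0^\pi g\,\sin a\theta\,\sin b\theta\,\rd\theta\Big).
\label{Tm}
\end{equation}
In particular $D_m[u^N]=\kappa^{m(m-1)}$.

We claim that for all $\lambda>0$, all sites $j,j'$ and all complex $\tau$,
\begin{align}
\mathcal C^{(r)}_{j'j}(\tau)&\equiv\lim_{L\to\infty}\langle0|Z_{j'}^r\,\re^{-\tau(\cH-\mathcal E_0)}Z_j^{-r}|0\rangle\nonumber\\
&=\sum_{n=1}^{j+j'-1}\frac1{n!}\sum_{\nu_1,\dots,\nu_n=1}^{N-1}\int\prod_{l=1}^n\frac{\re^{-\tau(1-\omega^{\nu_l})u_l}\,\rd w(U_l)}{[\nu_l]!\,[N-\nu_l]!}\;\Xi\;\cZ_j^{(r)}(x)\,\cZ_{j'}^{(N-r)}(\tilde x).
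\label{semi}
\end{align}

Indeed, $\Xi$ vanishes when $u_k=u_l>0$: if $\nu_k\le\nu_l$, it contains the factor with $d=\nu_k$. We may therefore sum over the $n$ modes in (\ref{pair}) independently, which gives (\ref{semi}) with the measure for finite $L$. The $\cZ$'s are polynomials in the $u_l$ whose coefficients converge as $L\to\infty$. Each factor in (\ref{Xi}) has modulus at most $1/\sin(\pi/N)$ for nonnegative $u_k,u_l$.

The integrand is thus bounded, and it is continuous except where two of the $u_l$ vanish. For $\lambda\le1$ this set has measure zero, and weak convergence gives (\ref{semi}). For $\lambda>1$ the atom in (\ref{dw}) is the limit of the single mode below the band. Terms that use this mode twice vanish for every $L$. So (\ref{semi}) holds in this case too, with the rule that $\Xi=0$ when two of the $u_l$ are zero.

\subsection{Long times at the critical point}

Let $\lambda=1$ and $\alpha=r/N$. We shall show that for real $\tau\to\infty$, at fixed $j$ and $j'$,
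\begin{gather}
\mathcal C^{(r)}_{j'j}(\tau)=\frac{N\,\Gamma(N/2)}{\pi}\;\frac{\mathcal A_j(\alpha)\,\mathcal A_{j'}(1-\alpha)}{[(1-\omega^r)\tau]^{N/2}}\,\big[1+\mathrm{O}(1/\tau)\big],\label{crit}\\
\mathcal A_j(\alpha)=4^{(j-1)\alpha}\prod_{i=1}^{j-1}\frac{\Gamma(i+\frac12+\alpha)\,\Gamma(i+j)}{\Gamma(i+\frac12)\,\Gamma(i+j+\alpha)}.\label{Aj}
\end{gather}

Here $\rd w=(2\pi)^{-1}\sqrt{(4-U)/U}\,\rd U$, which behaves as $(N/\pi)u^{N/2-1}\rd u$ near $u=0$. Since $\mathrm{Re}(1-\omega^{\nu_l})>0$ and the rest of the integrand is bounded, term $n$ of (\ref{semi}) is $\mathrm{O}(\tau^{-nN/2})$. The terms with $n\ge2$ are therefore within the error in (\ref{crit}).

For $n=1$ we have $\nu_1=r$ and $p=p'=0$. The polynomial $P_{0,r}$ is a constant, and its value on a string is $[r]!$. So the factorials cancel. At $u_1=0$ we have $W(u)=u^{2r}$, and the first ratio of determinants becomes $D_{j-1}[U^{1+\alpha}]/D_{j-1}[U]$. The second is the same with $j'$ and $1-\alpha$.

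These are Hankel determinants of Jacobi weights. For the weight $U^a(4-U)^{1/2}$ on $[0,4]$, the norms of the Jacobi polynomials \cite{Szego} show that the $m\times m$ determinant depends on $a$ through the factor $4^{ma}\prod_{i=1}^{m}\Gamma(i+a)/\Gamma(i+m+a+\frac12)$. Taking $a=\frac12+\alpha$ and $a=\frac12$ gives (\ref{Aj}). Watson's lemma then gives (\ref{crit}).

The product (\ref{Aj}) is the symplectic moment of Keating and Snaith \cite{KS}, and it grows as a constant times $j^{\alpha(\alpha+1)/2}$. Thus, if first $\tau$ and then $j$ is taken large,
\begin{equation}
\mathcal C^{(r)}_{jj}(\tau)\sim\mathrm{const}\cdot j^{-r(N-r)/N^2}\,\frac{j}{\tau^{N/2}}.
\end{equation}
The second factor shows the anisotropic scaling $\tau\sim j^{2/N}$, in agreement with the exponents found from the spectrum in \cite{ABL}.

\subsection{Form factors far from the boundary}

Finally, let $\lambda\ne1$, and let the $n$ modes that change lie at distinct points $\theta_l\in(0,\pi)$ of the band. By (\ref{cZ}) and (\ref{Tm}), with $m=j-1-p$,
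\begin{equation}
\cZ_j^{(r)}(x)=(-1)^{p(p-1)/2+p(N-1-r)}\,\lambda^{-r(j-1)}\,\kappa^{m(m-1)-(j-1)(j-2)}\,P_{p,r}(x)\,T_m[u^{-r}W].
\end{equation}
The only positive zeros of $W(u)$ are simple zeros at the $u_l$. We can thus write
\begin{equation}
u^{-r}W(u)=G(\theta)\prod_{l=1}^n(U-U_l),\qquad
G(\theta)=\re^{g_0}G_+(\re^{\ri\theta})G_+(\re^{-\ri\theta}),
\end{equation}
where $G$ is even, analytic and nonzero. Here $G_+(\zeta)=\exp\sum_{a\ge1}g_a\zeta^a$, and the Fourier coefficients $g_a$ of $\log G$ decay exponentially. We claim that as $m\to\infty$,
\begin{equation}
T_m[u^{-r}W]=(\kappa^n\re^{g_0})^m\,\re^{\sum_{a\ge1}(ag_a^2/2-g_{2a})}
\Bigg[\sum_{\zeta_l=\re^{\pm\ri\theta_l}}\;\prod_{l=1}^n\frac{\zeta_l^{-m}}{G_+(\zeta_l)}\prod_{k\le l}\frac1{1-\zeta_k\zeta_l}+\mathrm{o}(1)\Bigg].
\label{bulk}
\end{equation}

The strong Szeg\H{o} theorem for these determinants, which holds for complex analytic $\log G$ \cite{DIK}, states that $T_m[G]=\exp\big(mg_0+\sum_{a\ge1}(ag_a^2/2-g_{2a})+\mathrm{o}(1)\big)$. Let $\pi_m$ be the monic orthogonal polynomials in $y=2\cos\theta$ for the weight $G\sin^2\theta\,\rd\theta$. They exist for large $m$. As $U-U_l=\kappa(y_l-y)$, Christoffel's formula \cite{Szego} gives
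\begin{equation}
T_m[u^{-r}W]=\kappa^{mn}\,T_m[G]\,\det_{1\le l,b\le n}\big(\pi_{m+b-1}(y_l)\big)\Big/\prod_{k<l}(y_l-y_k).
\label{Chr}
\end{equation}

With $\zeta=\re^{\ri\theta}$, consider the function $\zeta^{m+1}/G_+(1/\zeta)-\zeta^{-m-1}/G_+(\zeta)$. After multiplication by $G$ it contains only Fourier modes of modulus at least $m+1$, so it is orthogonal to $\sin\theta,\dots,\sin m\theta$. Up to an exponentially small tail, it is $\zeta-\zeta^{-1}$ times a monic polynomial of degree $m$ in $y$.

In the sine basis, multiplication by $G$ is an invertible operator. It is a Toeplitz operator with continuous nonzero symbol of winding number zero, plus a compact operator. Its large finite sections therefore have uniformly bounded inverses \cite{BSil}. It follows that, with exponentially small error,
\[
\pi_m(y_l)\simeq\sum_{\zeta=\re^{\pm\ri\theta_l}}\frac{\zeta^{-m}}{G_+(\zeta)(1-\zeta^2)}.
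\]
We substitute this in (\ref{Chr}) and expand in Vandermonde determinants. The identity $y_l-y_k=(\zeta_l^{-1}-\zeta_k^{-1})(1-\zeta_k\zeta_l)$ then gives (\ref{bulk}).

Since $\log G$ is $-r\log u$ plus one term for each mode, each of the $2^n$ terms in (\ref{bulk}) is a plane wave in $j$ multiplied by one-mode and two-mode factors. Its momentum is in general complex. For a single mode, the factor per site is $\lambda^{N/2-r}\re^{g_0\pm\ri\theta}$.

\section{Summary}

In section 3 we removed the first sites from the monodromy matrix and took residues. This gave linear equations for the local spins, with the moments of $C(z)A(z)^{-1}$ as coefficients. Their solution is (\ref{inv1}) and (\ref{inv2}), which express every order and disorder operator as a quotient of two operators $\Delta$.

In section 4 we used $\omega^N=1$ twice. First, $\Delta^N$ is a scalar, so the quotient becomes a product of $N$ factors. Second, in such a product the modes that go through a full cycle decouple from the order in which the other modes are raised. The former sum to a Hankel determinant, and the latter to the polynomial $P$. The result (\ref{main}) takes the place of Wick's theorem for free parafermions.

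In section 5 we obtained the pair correlation (\ref{pair}) in any eigenstate of the $\tau_2$ model. For the semi-infinite clock chain we found the time-dependent correlation (\ref{semi}), its critical decay (\ref{crit}), and the form factors (\ref{bulk}) far from the boundary.

One question is left open. Formula (\ref{semi}) is exact for any $j$ and $j'$, but its number of terms grows with them. We have not proved that the limit $j,j'\to\infty$ at fixed $j-j'$ can be taken term by term. It would also be of interest to compare the scaling limit of (\ref{cZ}) with the form factors of \cite{QFT}.

\appendix
\section{Proof of (\ref{exch})}

We may take $f=1$. Let $I$ and $I'$ be the sets raised by $\Delta_i$ and $\Delta_{i'}$, and put $J=I\setminus I'$ and $J'=I'\setminus I$. A monomial in the $S_k$ fixes $I\cap I'$ and $J\cup J'$. Let $b=|I\cap I'|$, $m=|J'|=i'-b$ and $n=|J|=i-b$.

Pairs containing a mode outside $I\cup I'$ give the same factors on both sides of (\ref{exch}). A mode $k\in I\cap I'$ gives $g(u_k)$ on both sides. Together with $l\in J\cup J'$ it gives $(u_k-u_l)^{-1}$, with an extra $\omega^{-1}$ if $l$ is raised in the first step. These phases amount to $\omega^{-bm}$ on the left and $\omega^{-bn}$ on the right. As $b(n-m)+m(n-m)=i'(i-i')$, it remains to show that
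\begin{equation}
\sum_{J'}\frac{\prod_{k\in J'}g(u_k)}{\prod_{k\in J',\,l\in J}(u_k-u_l)(u_l-\omega u_k)}
=\omega^{m(n-m)}\sum_{J'}\frac{\prod_{k\in J'}g(u_k/\omega)}{\prod_{k\in J',\,l\in J}(u_l-u_k)(u_k-\omega u_l)}.
\label{ident}
\end{equation}
Both sums run over the subsets $J'$ of size $m$ of the fixed set $J\cup J'$.

Let $\chi(y)=\prod_{l\in J\cup J'}(y-u_l)$, and consider
\[
\prod_{a=1}^m\frac{y_a\,g(y_a)}{\chi(y_a)\chi(\omega y_a)}\prod_{a\ne a'}(y_a-y_{a'})(y_a-\omega y_{a'}).
\]
In each variable its degree is $\deg g-3-2(n-m)\le-2$. So in each variable the residues at the points $u_l$ and at the points $u_l/\omega$ have opposite sums. Residues with two equal variables vanish.

Taking all $m$ residues at the points $u_l$ gives $m!\,(-1)^{mn}(\omega-1)^{-m}$ times the left-hand side of (\ref{ident}). Taking them all at the points $u_l/\omega$ gives $m!\,(-1)^{mn}(1-\omega)^{-m}$ times the right-hand side. The two results differ by the factor $(-1)^m$, which proves (\ref{ident}).

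\section{Comparison with the paper of Au-Yang and Perk}

For $j=1$, equation (\ref{inv1}) reads
\begin{equation}
Z_1^{-1}=c_0^{-1}\sum_{k=1}^LE_k\,(1-\omega t_0u_k)^{-1}.
\end{equation}
By (AP86) and (AP95), the raising operator $\widehat\Gamma_{p,k}$ of \cite{Bax14,AP} is the part of $Z_1^{-1}$ that takes $u_k$ from $\omega^{p-1}r_k$ to $\omega^pr_k$, where $r_k^N=U_k$. Therefore
\begin{equation}
E_k=c_0\sum_{p=0}^{N-1}\widehat\Gamma_{p,k}\,(1-\omega t_0u_k).
\end{equation}
Through (\ref{Weyl}), formula (\ref{main}) thus expresses all order and disorder operators in terms of the $\widehat\Gamma_{p,k}$ and the commuting operators $u_k$.

The first new case is $j=2$, $N=3$. Besides $P_{0,r}=[r]!$, it needs only
\begin{equation}
P_{1,1}=\omega^2(\sigma_1\sigma_3-\sigma_4),\qquad P_{1,2}=\sigma_2\sigma_3-\sigma_5,
\end{equation}
where the $\sigma_i$ are the elementary symmetric functions of four and five variables, respectively. With these, (\ref{cZ}) gives all matrix elements of $Z_2^{\pm1}$ for any $L\ge2$.

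\end{document}
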